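\documentclass{amsart}

\usepackage{amsthm,amsmath,amssymb}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\mcal}{\mathcal{M}}

\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{maincor}{{\sc Corollary}}
\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\begin{document}
\title[Supremum of random holomorphic fields]{A short proof of the asymptotics of the supremum of $L^2$ normalized random holomorphic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng and Zelditch showed that the sup norm of a random $L^2$ normalized holomorphic section of degree $n$ on a compact K\"ahler manifold of dimension $m$ has mean and median asymptotic to $\sqrt{m\log n}$. We give a short proof that needs no estimate of correlations and yields the remainder $O(\log\log n/\sqrt{\log n})$. For the lower bound we apply the Poincar\'e inequality on the sphere to the $L^2$ norm of the excess of the section over a given level. For the upper bound we apply the sub-mean value inequality to a power of the section.
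\end{abstract}

\maketitle

This note gives an elementary proof of the theorem of Feng and Zelditch \cite{FZ} on the height of a random holomorphic section. Let $(L,h)$ be a positive Hermitian holomorphic line bundle over a compact complex manifold $M$ of dimension $m\ge1$. Give $M$ the K\"ahler form defined by the curvature of $h$, and let $dV$ be its volume form, scaled to have mass one. We study the functional
$$\lcal^n_\infty(s)=\sup_{z\in M}|s(z)|_{h^n}$$
on the unit sphere
$$SH^0(M,L^n)=\Big\{s\in H^0(M,L^n):\ \|s\|^2:=\int_M|s(z)|_{h^n}^2\,dV=1\Big\},$$
equipped with its uniform probability measure $\nu_n$. The mean is written $\E_{\nu_n}$, and $\mcal_{\nu_n}$ stands for any median.

\begin{maintheo}\label{MAIN}
As $n\to\infty$, both $\mcal_{\nu_n}(\lcal^n_\infty)$ and $\E_{\nu_n}\lcal^n_\infty$ are equal to
$$\sqrt{m\log n}+O\Big(\frac{\log\log n}{\sqrt{\log n}}\Big).$$
\end{maintheo}

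With the remainder $o(\sqrt{\log n})$, this is Theorem 1 of \cite{FZ}. Our proof rests on three textbook facts: the sub-mean value inequality, the Riemann--Roch asymptotics of $\dim H^0(M,L^n)$, and the value of the first eigenvalue of a round sphere. It takes place on $SH^0(M,L^n)$ itself and treats the mean and the median together. It uses no nets, no Gaussian ensemble, no comparison inequality and no expansion of the Bergman kernel, whose off-diagonal values never appear.

L\'evy's concentration theorem is not needed for Theorem \ref{MAIN} either. Adding it, as in \cite{FZ}, we recover the corollary stated there.

\begin{maincor}\label{CONC}
There is an $n_0$ such that for all $n\ge n_0$ and all $\epsilon>0$,
$$\nu_n\Big\{s:\ \big|\lcal^n_\infty(s)-\sqrt{m\log n}\big|\ge\epsilon\sqrt{\log n}\Big\}\le 2n^{-\epsilon^2/8}.$$
\end{maincor}

In what follows $n$ is sufficiently large. The letter $C$ and the symbol $O$ refer to constants that depend only on $(M,L,h)$. We put $x_+=\max(x,0)$ and drop the subscript from $|s(z)|_{h^n}$.

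\subsection{Sketch of the proof}

Let $d_n=\dim H^0(M,L^n)$, so that $\log d_n=m\log n+O(1)$. At a fixed point $z$, the variable $|s(z)|^2$ is approximately exponential with mean one. In each half of the proof we replace the supremum by an integral over $M$, whose expectation depends only on this one-point law.

For the upper bound, $s^{\otimes k}$ is again a holomorphic section, so its sup norm is controlled by its $L^2$ norm. This bounds the $2k$th moment of $\lcal^n_\infty$ by roughly $d_{nk}\,k!$ (Theorem \ref{UPPER}).

For the lower bound we use the excess over the level $t$,
$$F_t(s)=\big\|(|s|-t)_+\big\|_{L^2(M,dV)}.$$
It vanishes exactly when $\lcal^n_\infty(s)\le t$, and its mean square is roughly $e^{-t^2}$. It is also $1$-Lipschitz on a sphere of dimension $2d_n-1$, so its variance is at most $1/(2d_n-1)$. Hence it rarely vanishes when $e^{-t^2}$ is much larger than $1/d_n$ (Theorem \ref{LOWER}).

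In \S\ref{SHARP} we take $k$ and $t^2$ close to $\log d_n$ and read off Theorem \ref{MAIN}.

\subsection{Prior results}

The order $\sqrt{\log n}$ goes back to the work of Salem and Zygmund \cite{SaZy} on random trigonometric polynomials. In the present setting, Shiffman and Zelditch \cite{SZ} obtained an upper bound of this order from a net and a union bound. Feng and Zelditch \cite{FZ} found the constant $\sqrt m$ by combining off-diagonal Bergman kernel asymptotics, metric entropy, Sudakov's minoration and the distribution of critical values.

More recently, Bayraktar \cite{Bay} proved the corresponding convergence in probability, in a form which also covers other volume forms and maxima over Fekete points. He uses a net for the upper bound. For the lower bound he uses the exponential decay of the Bergman kernel to find many points at which the Gaussian field has a diagonally dominant covariance matrix.

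The method of our upper bound is known. Barvinok \cite{Ba} compared $L^\infty$ and $L^{2k}$ norms on group orbits by taking powers, and Barvinok and Blekherman \cite{BB} averaged the resulting inequality over a sphere. Dartois and McKenna \cite{DM} use this method for random tensors, and the case $M=\CP^m$ of \eqref{power} below is their Theorem 2.1(c). To carry it over to K\"ahler manifolds we need only Lemma \ref{SUBMEAN}, which is also standard \cite{Be,Bn} and whose short proof we include.

The main simplification is in the lower bound. Lower bounds depending only on the dimension are familiar in convex geometry. There they come from the Dvoretzky--Rogers lemma \cite{FLM} or, in sharp form, from the Brascamp--Lieb inequality \cite{SS}. Pellegrino and Teixeira \cite{PT} take the latter route for Gaussian polynomials on a torus. Ours is a second moment argument, like that of \cite{SaZy}, but the Poincar\'e inequality replaces the computation of two-point correlations. The idea of playing the distance to a cube against concentration of measure occurs in Rothvoss's work on discrepancy \cite{R}, and $F_t$ is such a distance. We do not know of an earlier use of it for the present problem.

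\section{Background}\label{BACKGROUND}

We fix the normalizations, prove the one geometric estimate that we need, and record two facts about the sphere.

\subsection{K\"ahler geometry}

If $e$ is a local holomorphic frame of $L$ and $|e|_h^2=e^{-\phi}$, the K\"ahler form is $\omega=\frac i2\partial\bar\partial\phi$. Put $V=\int_M\omega^m/m!$, so that $dV=V^{-1}\omega^m/m!$. The form $\omega/\pi$ represents $c_1(L)$, so the Riemann--Roch and Kodaira vanishing theorems \cite{GH} give
\begin{equation}\label{RR}
d_n=V\,(n/\pi)^m\,\big(1+O(1/n)\big).
\end{equation}

\subsection{The Bergman kernel on the diagonal}

For an orthonormal basis $s_1,\dots,s_{d_n}$ of $H^0(M,L^n)$, set
$$b_n(z)=\frac1{d_n}\sum_{j=1}^{d_n}|s_j(z)|^2,\qquad \beta_n=\max_M b_n .$$
Then $\int_M b_n\,dV=1$, and the evaluation map $s\mapsto s(z)$ has norm $\sqrt{d_nb_n(z)}$. Thus $\beta_n$ is the best constant in the inequality
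\begin{equation}\label{supL2}
\lcal^n_\infty(s)^2\le\beta_n\,d_n\,\|s\|^2,\qquad s\in H^0(M,L^n).
\end{equation}

\begin{lem}\label{SUBMEAN}
$\beta_n\le1+Cn^{-1/5}$.
\end{lem}

\begin{proof}
Fix $z\in M$, holomorphic coordinates $w$ centered at $z$, and a frame $e$. After a linear change of coordinates, and after multiplying $e$ by the exponential of a holomorphic quadratic polynomial, Taylor's formula gives
$$\phi(w)=|w|^2+O(|w|^3),\qquad dV=V^{-1}\big(1+O(|w|)\big)\,d\lambda(w),$$
where $\lambda$ is Lebesgue measure. Since $M$ is compact, the size of the chart and the implied constants can be taken independent of $z$. On the ball $B=\{|w|\le n^{-2/5}\}$ we therefore have $n\phi=n|w|^2+O(n^{-1/5})$.

Write $s=fe^{\otimes n}$. The mean of $|f|^2$ over each sphere centered at $0$ is at least $|f(0)|^2=|s(z)|^2$. Hence
$$\|s\|^2\ge\frac{1-Cn^{-1/5}}{V}\int_B|f|^2e^{-n|w|^2}d\lambda
\ge\frac{1-Cn^{-1/5}}{V}\,|s(z)|^2\int_Be^{-n|w|^2}d\lambda .$$
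The last integral is $n^{-m}\int_{|u|\le n^{1/10}}e^{-|u|^2}d\lambda(u)=(\pi/n)^m(1+O(n^{-1/5}))$. The lemma now follows from \eqref{RR}.
\end{proof}

\subsection{Spherical ensemble}

Writing $s=\sum a_js_j$ identifies $\nu_n$ with the uniform measure on $S^{2d_n-1}\subset\C^{d_n}$. The coordinate $a_1$ has density proportional to $(1-|a_1|^2)^{d_n-2}$ on the unit disc. So $\xi=\sqrt{d_n}\,|a_1|$ satisfies
\begin{equation}\label{xi}
\PP\{\xi>\tau\}=\Big(1-\frac{\tau^2}{d_n}\Big)^{d_n-1},\qquad
\E\,\xi^{2k}=\frac{d_n^k\,k!}{d_n(d_n+1)\cdots(d_n+k-1)}\le k!
\end{equation}
for $0\le\tau\le\sqrt{d_n}$ and integers $k\ge1$. By unitary invariance, the law of a linear functional depends only on its norm. Hence, for every $z\in M$,
\begin{equation}\label{law}
|s(z)|^2\ \text{ has the same law as }\ b_n(z)\,\xi^2 .
\end{equation}

The first nonzero eigenvalue of the Laplacian on $S^{2d_n-1}$ is $2d_n-1$. If $|F(s)-F(s')|\le\|s-s'\|$ for all $s,s'$, then $|\nabla F|\le1$ almost everywhere, and the Poincar\'e inequality reads
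\begin{equation}\label{poincare}
\E_{\nu_n}F^2-(\E_{\nu_n}F)^2\le\frac{\E_{\nu_n}|\nabla F|^2}{2d_n-1}\le\frac1{2d_n-1}.
\end{equation}

\section{Upper bound and lower bound}\label{BOUNDS}

Here we prove two inequalities at fixed $n$, each with a free parameter.

\subsection{Upper bound}

\begin{theo}\label{UPPER}
For every integer $k\ge1$,
$$\E_{\nu_n}\big[(\lcal^n_\infty)^{2k}\big]\le\beta_{nk}\,\beta_n^k\,d_{nk}\,k!\,.$$
\end{theo}

\begin{proof}
Applying \eqref{supL2} to $s^{\otimes k}\in H^0(M,L^{nk})$ gives
\begin{equation}\label{power}
\lcal^n_\infty(s)^{2k}\le\beta_{nk}\,d_{nk}\int_M|s(z)|^{2k}\,dV .
\end{equation}
Take expectations. By \eqref{law} and \eqref{xi}, $\E_{\nu_n}|s(z)|^{2k}\le\beta_n^k\,k!$ for every $z$.
\end{proof}

\subsection{Lower bound}

\begin{theo}\label{LOWER}
For every $t\ge0$,
$$\nu_n\{\lcal^n_\infty\le t\}\cdot\E\big[(\xi-t)_+^2\big]\le\frac1{2d_n-1}.$$
\end{theo}

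\begin{proof}
Let $p=\nu_n\{\lcal^n_\infty\le t\}$ and $F(s)=\|(|s|-t)_+\|_{L^2(M,dV)}$. Since
$$\big|(|s|-t)_+-(|s'|-t)_+\big|\le|s-s'|$$
at every point of $M$, we have $|F(s)-F(s')|\le\|s-s'\|$. Since $F$ vanishes on a set of measure $p$, the Cauchy--Schwarz inequality gives $(\E_{\nu_n}F)^2\le(1-p)\,\E_{\nu_n}F^2$. So by \eqref{poincare},
$$p\;\E_{\nu_n}F^2\le\E_{\nu_n}F^2-(\E_{\nu_n}F)^2\le\frac1{2d_n-1}.$$
The function $\psi(u)=(\sqrt u-t)_+^2$ is convex on $[0,\infty)$, because its derivative $(1-t/\sqrt u)_+$ is nondecreasing. By Fubini's theorem, \eqref{law}, Jensen's inequality and $\int_Mb_n\,dV=1$,
\[
\E_{\nu_n}F^2=\E\int_M\psi\big(b_n(z)\,\xi^2\big)\,dV\ge\E\,\psi(\xi^2)=\E\big[(\xi-t)_+^2\big].\qedhere
\]
\end{proof}

\begin{rem}
This proof uses neither holomorphy nor Lemma \ref{SUBMEAN}. It applies to any $d_n$-dimensional complex space of continuous sections.
\end{rem}

\section{Sharp bounds}\label{SHARP}

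It remains to choose $k$ and $t$. Put $\ell=\log d_n$. By \eqref{RR}, $\ell=m\log n+O(1)$. Theorem \ref{MAIN} therefore says that the mean and the median both equal $\sqrt\ell+O(\log\ell/\sqrt\ell)$.

\subsection{Upper bound for the mean and median}

Take $k=\lceil\ell\rceil$. Lemma \ref{SUBMEAN} gives $\beta_{nk}\beta_n^k\le C$, and \eqref{RR} gives $d_{nk}\le Ck^md_n\le Ck^me^k$. Since $k!\le k^{k+1}e^{1-k}$, Theorem \ref{UPPER} yields
$$\E_{\nu_n}\big[(\lcal^n_\infty)^{2k}\big]\le C\,k^{m+1}\,k^k .$$
By H\"older's inequality for the mean and Markov's inequality for the median, both are at most
$$\big(2Ck^{m+1}\big)^{1/(2k)}\sqrt k=\sqrt\ell+O\big(\log\ell/\sqrt\ell\big).$$

\subsection{Lower bound for the mean and median}

Take $\tau=\sqrt{\ell-2\log\ell}$ and $t=\tau-\ell^{-1/2}$. By \eqref{xi},
$$\E\big[(\xi-t)_+^2\big]\ge\frac1\ell\,\PP\{\xi>\tau\}=\frac1\ell\,e^{-\tau^2+O(\ell^2/d_n)}\ge\frac{\ell}{2d_n}.$$
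Theorem \ref{LOWER} then gives $\nu_n\{\lcal^n_\infty\le t\}\le2/\ell<1/2$. Hence the median is at least $t$, and both the mean and the median are at least
$$(1-2/\ell)\,t=\sqrt\ell-O\big(\log\ell/\sqrt\ell\big).$$
This proves Theorem \ref{MAIN}. \qed

\subsection{Concentration}

We finish with Corollary \ref{CONC}. L\'evy's inequality \cite{Le} states that a function $f$ with Lipschitz constant $K$ on the unit sphere $S^N$, $N\ge2$, satisfies
$$\PP\{|f-\mcal(f)|\ge r\}\le2\exp\Big(-\frac{(N-1)r^2}{2K^2}\Big),\qquad r>0.$$
For $f=\lcal^n_\infty$ we have $N=2d_n-1$, and \eqref{supL2} allows $K^2=\beta_nd_n$. By Lemma \ref{SUBMEAN} and Theorem \ref{MAIN}, there is an $n_0$ such that for $n\ge n_0$ the right side is at most $2e^{-r^2/2}$ and the median lies within $1$ of $\sqrt{m\log n}$. For $r\ge2$ it follows that
$$\nu_n\big\{|\lcal^n_\infty-\sqrt{m\log n}|\ge r\big\}\le2e^{-(r-1)^2/2}\le2e^{-r^2/8}.$$
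For $0<r<2$ the bound $2e^{-r^2/8}$ exceeds $1$, so it holds trivially. Taking $r=\epsilon\sqrt{\log n}$ proves the corollary. \qed

\begin{thebibliography}{SaZy}

\bibitem[Ba]{Ba} A. Barvinok, \emph{Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits}, Found. Comput. Math. 2 (2002), 393--412; arXiv:math/0201020.

\bibitem[BB]{BB} A. Barvinok and G. Blekherman, \emph{Convex geometry of orbits}, in Combinatorial and Computational Geometry, MSRI Publ. 52, Cambridge Univ. Press, 2005; arXiv:math/0312268.

\bibitem[Bay]{Bay} T. Bayraktar, \emph{Fekete points as norming sets for random holomorphic sections}, arXiv:2004.02773, version of October 2026.

\bibitem[Be]{Be} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004), 325--344.

\bibitem[Bn]{Bn} B. Berndtsson, \emph{Bergman kernels related to Hermitian line bundles over compact complex manifolds}, Contemp. Math. 332 (2003), 1--17.

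\bibitem[DM]{DM} S. Dartois and B. McKenna, \emph{A moment-based approach to the injective norm of random tensors}, arXiv:2603.01342.

\bibitem[FZ]{FZ} R. Feng and S. Zelditch, \emph{Median and mean of the supremum of $L^2$ normalized random holomorphic fields}, arXiv:1303.4096.

\bibitem[FLM]{FLM} T. Figiel, J. Lindenstrauss and V. D. Milman, \emph{The dimension of almost spherical sections of convex bodies}, Acta Math. 139 (1977), 53--94.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, New York, 1978.

\bibitem[Le]{Le} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

\bibitem[PT]{PT} D. M. Pellegrino and E. V. Teixeira, \emph{Typical Bohnenblust--Hille ratios}, arXiv:2609.31779.

\bibitem[R]{R} T. Rothvoss, \emph{Constructive discrepancy minimization for convex sets}, SIAM J. Comput. 46 (2017), 224--234.

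\bibitem[SaZy]{SaZy} R. Salem and A. Zygmund, \emph{Some properties of trigonometric series whose terms have random signs}, Acta Math. 91 (1954), 245--301.

\bibitem[SS]{SS} G. Schechtman and M. Schmuckenschl\"ager, \emph{A concentration inequality for harmonic measures on the sphere}, in Geometric Aspects of Functional Analysis, Oper. Theory Adv. Appl. 77, Birkh\"auser, 1995.

\bibitem[SZ]{SZ} B. Shiffman and S. Zelditch, \emph{Random polynomials of high degree and Levy concentration of measure}, Asian J. Math. 7 (2003), 627--646; arXiv:math/0303335.

\end{thebibliography}

\end{document}
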